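\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sca}{\mathrm{Scal}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Pinching beyond the Weitzenb\"ock threshold]{Sectional-Scalar Curvature Pinching beyond the Weitzenb\"ock Threshold in Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53C20; Secondary: 53C21, 58A14}
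\keywords{sectional-scalar curvature pinching, second Betti number, Bochner technique, nonlinear Hodge theory, rational homology sphere}

\begin{abstract}
Let $M$ be a closed Riemannian manifold of odd dimension $n\ge5$, with least sectional curvature $K_{\min}$ and normalized scalar curvature $S_0$. Ge proved that $b_2(M)=0$ if $K_{\min}>\frac{n(n-3)}{n^2-6}S_0$ pointwise, and that no smaller constant makes the Weitzenb\"ock term on two-forms positive. We show that
\[
K_{\min}>\frac{n(n-3)}{n^2-4}\,S_0
\]
already suffices. In dimension five we lower the constant further, from $10/19$ to $5/11$. This gives new rational homology sphere theorems in dimensions five and seven. The same estimates improve Berger's sectional pinching constants for the vanishing of $b_2$ in all odd dimensions; in dimension five, $4/23$ is replaced by $1/7$. The proofs extract a positive contribution to the Bochner formula from the kernel of a two-form.
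\end{abstract}
\maketitle

\section{Introduction and Main Results}

Pinching theorems are sensitive to the parity of the dimension. In even dimensions, complex projective space shows that the constant $1/4$ in the sphere theorem of Berger, Klingenberg and Brendle--Schoen \cite{BS09} cannot be lowered, even if one only asks for $b_2=0$. In odd dimensions there is no such model. Berger \cite{Ber60} proved $b_2=0$ under strict $\frac{n-3}{4n-9}$-pinching when $n$ is odd, and later improved the five-dimensional constant from $2/11$ to $4/23$ \cite{Ber63}. Abresch and Meyer \cite{AM96} obtained an odd-dimensional sphere theorem under global pinching slightly below $1/4$. We study the role of parity when the sectional curvature is compared with the scalar curvature.

For a Riemannian manifold $(M^n,g)$, let $K_{\min}(x)$ and $K_{\max}(x)$ be the extreme sectional curvatures at $x$, and put
\[
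S_0=\frac{\sca}{n(n-1)},\qquad \tau=\sca-n(n-1)K_{\min}\ge0 .
\]
Manifolds are connected, and all pinching conditions are pointwise. A question of Yau is usually stated as follows, cf.\ \cite{GX12}.

\begin{conjecture}[Yau's pinching problem]\label{conj:Yau}
A closed simply connected Riemannian manifold of dimension $n\ge4$ with $K_{\min}>\frac{n-1}{n+2}S_0$, that is, with $\tau<3nK_{\min}$, is homeomorphic to $\mathbb S^n$.
\end{conjecture}

Costa and Ribeiro \cite{CR14} settled the case $n=4$. Sphere theorems in all dimensions were proved by Gu and Xu \cite{GX12} for $\tau<6K_{\min}$, and by Li \cite{Li25} and Ge \cite{Ge26} for $\tau<12K_{\min}$. Ge \cite[Theorem 1.2]{Ge26} also showed that Yau's condition forces $H^2(M;\mathbb R)=0$, and that for odd $n$ it is enough to assume
\[
K_{\min}>\beta_nS_0,\qquad \beta_n=\frac{n(n-3)}{n^2-6}.
\]
Li, Matinpour and Petersen \cite{LMP26} and Zhang \cite{Zha26} then proved that all intermediate Betti numbers vanish under Yau's condition. Zhang's constants are smaller than Yau's when $n$ is odd; in degree two his constant is again $\beta_n$.

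These vanishing theorems come from the positivity of the curvature term in the Weitzenb\"ock formula. For the term $q_2$ on two-forms, Ge's estimate is sharp \cite[Theorem 4.1]{Ge26}: any constant below $\beta_n$ admits curvature tensors for which $q_2$ has a negative eigenvalue. In even dimensions the vanishing theorem stops at the algebraic threshold, because of $\mathbb{CP}^{n/2}$. We prove that in odd dimensions it never does. Set
\[
\gamma_n=
\begin{cases}
\dfrac5{11},& n=5,\\[10pt]
\dfrac{n(n-3)}{n^2-4},& n\ge7\ \text{odd}.
\end{cases}
\]

\begin{theorem}[Sectional-scalar pinching]\label{thm:Main}
Let $(M^n,g)$ be closed, of odd dimension $n\ge5$. If $K_{\min}>\gamma_nS_0$, then
\[
H^2(M;\mathbb R)=H^{n-2}(M;\mathbb R)=0.
\]
\end{theorem}

The condition $K_{\min}>\beta_nS_0$ reads $\tau<(3n+\frac6{n-3})K_{\min}$, so its margin over Yau's condition tends to zero with $n$. For $n\ge7$ our condition reads $\tau<(3n+2+\frac{10}{n-3})K_{\min}$. For $n=5$ the bounds on $\tau/K_{\min}$ are $15$ in Yau's problem, $18$ in \cite{Ge26}, and $24$ here.

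\begin{corollary}[Dimensions five and seven]\label{cor:Spheres}
A closed five-manifold with $K_{\min}>\frac5{11}S_0$ is a rational homology sphere. So is a closed seven-manifold with $K_{\min}>\frac{28}{45}S_0$.
\end{corollary}

The previous constants were $10/19$ \cite[Corollary 1.4]{Ge26} and $28/43$ \cite[Corollary 1.7]{Zha26}. Our argument also improves both theorems of Berger.

\begin{theorem}[Sectional pinching]\label{thm:Berger}
Let $(M^n,g)$ be closed, of odd dimension $n\ge5$. If
\[
K_{\min}>\frac{n-3}{4n-7}\,K_{\max},
\]
then $b_2(M)=0$. If $n=5$ and $K_{\min}>\frac17K_{\max}$, then $M$ is a rational homology sphere.
\end{theorem}

The two theorems have a common source. Write $n=2\ell+1$ and define
\[
\Theta(x)=\max\sum_{a=1}^{\ell}\bigl(K(\sigma_a)-K_{\min}(x)\bigr),
\]
the maximum being taken over mutually orthogonal two-planes $\sigma_1,\dots,\sigma_\ell$ in $T_xM$. Then
\begin{equation}\label{eq:Theta}
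0\le\Theta\le\tau/2,\qquad \Theta\le\ell\,(K_{\max}-K_{\min}).
\end{equation}

\begin{theorem}[Pinching on orthogonal planes]\label{thm:General}
Let $(M^n,g)$ be closed, of odd dimension $n\ge5$. Then $b_2(M)=0$ in each of the following cases:
\begin{enumerate}
\item $\Theta<\dfrac{(n-1)(3n-4)}{2(n-3)}K_{\min}$ everywhere;
\item $n=5$ and $\Theta<12K_{\min}$ everywhere.
\end{enumerate}
\end{theorem}

In odd dimensions a two-form $\omega$ has a kernel, and positive curvature prevents this kernel from being parallel. The gradient term in the Bochner formula should therefore be bounded below. The difficulty is that neither the rank nor the eigenvalues of $\omega$ are controlled. For (1) we represent the class by a solution of a nonlinear Hodge equation, in the sense of Sibner--Sibner \cite{SS70} and Uhlenbeck \cite{Uhl77}. We then trace the Hessian of $|\omega|^2$ against a tensor that gives extra weight to the kernel. For (2) we apply Yano's integral formula \cite{Yan52} to $*(\omega\wedge\omega)$. To our knowledge, the idea of using $\omega\wedge\omega$ in dimension five goes back to Berger \cite{Ber63}. In both cases we follow Ge in bounding the mixed curvature components, block by block, with the inequality of Ni and Wilking \cite{NW10}.

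Our results concern real cohomology. They do not exclude torsion, and so do not settle Conjecture~\ref{conj:Yau}. We also do not know the optimal constant in Theorem~\ref{thm:Main}. The value $5/11$ is the case $n=5$ of $n(n-3)/(n^2-3)$, and we have not reached this constant for $n\ge7$.

Section 2 sets up notation and defines the weight tensor. Sections 3 and 4 contain the pointwise estimates for the gradient terms and the curvature terms. Section 5 integrates them and proves the results above.

\section{Curvature Conventions and the Weight Tensor}

Let $V$ be a Euclidean space of dimension $n=2\ell+1\ge5$. Our sign convention is $\Rm_{ijkl}=\langle R(e_i,e_j)e_l,e_k\rangle$, so that $\Rm_{ijij}$ is a sectional curvature. We write $I$ for the curvature tensor of the unit sphere. Repeated indices $i,j,k,l,m$ in tensor contractions are summed. We identify a two-form $\alpha$ with a skew endomorphism by $\alpha(X,Y)=\langle\alpha X,Y\rangle$, and put $|\alpha|^2=\frac12\alpha_{ij}\alpha_{ij}$. On symmetric tensors we use the trace inner product, with norm $\|\cdot\|$.

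Every two-form has an orthonormal basis in which
\begin{equation}\label{eq:Normal}
\alpha=\sum_{a=1}^\ell\lambda_a\,e^{2a-1}\wedge e^{2a},\qquad\lambda_a\ge0 .
\end{equation}
For an algebraic curvature tensor $R$, we set in this basis
\begin{gather*}
k_a=R_{2a-1,2a,2a-1,2a},\qquad r_{ab}=R_{2a-1,2a,2b-1,2b},\\
A_{ab}=\sum_{i=2a-1}^{2a}\ \sum_{j=2b-1}^{2b}R_{ijij},\qquad
A_{0a}=\sum_{i=2a-1}^{2a}R_{inin}.
\end{gather*}
We need the Ni--Wilking inequality \cite[Corollary 2.2]{NW10} in the form given in \cite[Lemma 3.1]{Ge26}: if $R$ has nonnegative sectional curvature, then
\begin{equation}\label{eq:NW}
6|r_{ab}|\le A_{ab}+4\sqrt{k_ak_b}\qquad(a\ne b).
\end{equation}

\begin{definition}
For a symmetric tensor $C$, the \emph{weighted Weitzenb\"ock term} is
\[
Q(R;\alpha,C)=C_{jk}\Bigl(R_{jlkm}\alpha_{li}\alpha_{mi}-\tfrac12R_{jmli}\alpha_{li}\alpha_{km}\Bigr).
\]
\end{definition}

For $C=\Id$ this is $\langle q_2(R)\alpha,\alpha\rangle$. Suppose that $C$ is multiplication by $c_a$ on the $a$-th plane of \eqref{eq:Normal} and by $c_0$ on $e_n$. The terms containing $k_a$ then cancel, and
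\begin{equation}\label{eq:Blocks}
\begin{aligned}
Q(R;\alpha,C)={}&\sum_{a<b}\Bigl[(c_a\lambda_b^2+c_b\lambda_a^2)A_{ab}-2(c_a+c_b)\lambda_a\lambda_br_{ab}\Bigr]\\
&+c_0\sum_a\lambda_a^2A_{0a}.
\end{aligned}
\end{equation}
Here and below, sums over $a,b$ run from $1$ to $\ell$.

\begin{definition}\label{def:Weight}
Let $f(u)=1-u+(u_+)^2$, where $u_+=\max\{u,0\}$. For a two-form $\alpha$ put
\[
H=\sqrt{-\alpha^2}-\Id,\qquad \theta=\frac2{3\|H\|^2},\qquad C(\alpha)=f(\theta H).
\]
We call $C(\alpha)$ the \emph{weight tensor} of $\alpha$.
\end{definition}

This is where the parity of $n$ is used. With $h_a=\lambda_a-1$, the eigenvalues of $H$ are the $h_a$, each taken twice, together with $-1$. Thus $H$ never vanishes, and
\begin{equation}\label{eq:theta}
\theta\Bigl(1+2\sum_ah_a^2\Bigr)=\frac23,\qquad
|\theta h_a|\le\frac{2|h_a|}{3(1+2h_a^2)}<\frac14 .
\end{equation}
The eigenvalues of $C(\alpha)$ are
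\begin{equation}\label{eq:Eigen}
c_0=1+\theta,\qquad c_a=f(\theta h_a)\in\bigl[\tfrac34,\tfrac54\bigr].
\end{equation}

To differentiate $C(\alpha)$, use the unitary basis $z_0=e_n$, $z_{\pm a}=(e_{2a-1}\mp\sqrt{-1}\,e_{2a})/\sqrt2$ of $V\otimes\mathbb C$, and extend all tensors complex multilinearly. We have $\alpha z_j=\sqrt{-1}\,s_jz_j$, where $s_0=0$ and $s_{\pm a}=\pm\lambda_a$. Given a two-form $\beta$, define real symmetric tensors $\beta'$, $\beta''$ and $L_\alpha\beta$ by
\begin{equation}\label{eq:L}
\begin{gathered}
\beta'(z_j,z_k)=\sqrt{-1}\,\frac{s_k-s_j}{|s_j|+|s_k|}\,\beta(z_j,z_k),\qquad
\beta''=\beta'-2\frac{\langle\beta',H\rangle}{\|H\|^2}H,\\
(L_\alpha\beta)(z_j,z_k)=\theta f_{jk}\,\beta''(z_j,z_k)\qquad\text{(no summation)}.
\end{gathered}
\end{equation}
The first quotient is read as $0$ if $s_j=s_k=0$. The number $f_{jk}$ is the divided difference of $f$ at $\theta(|s_j|-1)$ and $\theta(|s_k|-1)$, or the derivative if these coincide. By \eqref{eq:theta}, $|f_{jk}|\le1$. In particular the linear maps $L_\alpha$ are bounded uniformly in $\alpha$.

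\begin{lemma}\label{lem:Chain}
If $\alpha$ is a smooth two-form on a closed Riemannian manifold of odd dimension, then $C(\alpha)$ is Lipschitz and $\nabla_iC(\alpha)=L_\alpha(\nabla_i\alpha)$ almost everywhere.
\end{lemma}

\begin{proof}
The matrix absolute value is Lipschitz in the Hilbert--Schmidt norm \cite{AY81}. Hence $P=\sqrt{-\alpha^2}$ is Lipschitz. At a point where it is differentiable, put $\dot P=\nabla_iP$ and $\beta=\nabla_i\alpha$. The equation $P\dot P+\dot PP=-(\alpha\beta+\beta\alpha)$ gives
\[
(|s_j|+|s_k|)\dot P(z_j,z_k)=\sqrt{-1}\,(s_k-s_j)\beta(z_j,z_k).
\]
Since $P\ge0$ everywhere, $\dot P$ vanishes on $\ker P\times\ker P$. Thus $\dot P=\beta'$, and the derivative of $\theta H=\frac23H/\|H\|^2$ is $\theta\beta''$. Finally, a $C^1$ function $f$ induces a $C^1$ map on symmetric matrices, whose derivative multiplies the entries in an eigenbasis by the divided differences of $f$ \cite[Theorem V.3.3]{Bha97}.
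\end{proof}

\section{The Gradient Estimates}

The covariant derivative of a closed two-form is a three-tensor with
\begin{equation}\label{eq:Closed}
T_{ijk}=-T_{ikj},\qquad T_{ijk}+T_{jki}+T_{kij}=0 .
\end{equation}
We write $T_i$ for the two-form $T(e_i,\cdot,\cdot)$, and $|T|^2=\frac12T_{ijk}T_{ijk}$. Integration by parts against $C(\alpha)$ will produce the following quadratic form in $T$.

\begin{lemma}\label{lem:Gradient}
Let $|\alpha|^2\le\ell$ and $C=C(\alpha)$. If $T$ satisfies \eqref{eq:Closed}, then
\[
C_{jk}\langle T_j,T_k\rangle-\alpha_{li}(L_\alpha T_l)_{jk}T_{jki}\ \ge\ \frac{|T|^2}{300n}.
\]
\end{lemma}

\begin{proof}
Let $\lambda=1+h=\max\{1,\lambda_1,\dots,\lambda_\ell\}$, and denote the second term by $\mathcal X=\alpha_{li}(L_\alpha T_l)_{jk}T_{jki}$. We first show that
\begin{equation}\label{eq:Cross}
|\mathcal X|\le\frac2{\sqrt3}\,\theta\lambda\,|T|^2 .
\end{equation}
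As $L_\alpha T_l$ is symmetric, we may replace $T_{jki}$ in $\mathcal X$ by its symmetrization in $j,k$, which is $Y_{ijk}=\frac12(T_{jki}-T_{kij})$. Until \eqref{eq:Cross} is proved, components refer to the unitary basis $\{z_j\}$. Since $\alpha$ is diagonal in this basis,
\begin{equation}\label{eq:Cross1}
|\mathcal X|\le\sum_{i,j,k}|s_i|\,|(L_\alpha T_i)_{jk}|\,|Y_{ijk}| .
\end{equation}
The quantity $N_{ijk}=|T_{ijk}|^2+|T_{jki}|^2+|T_{kij}|^2$ is symmetric in its indices, and $\sum N_{ijk}=6|T|^2$. By \eqref{eq:Closed} and the parallelogram law,
\begin{equation}\label{eq:Parallelogram}
\tfrac34|T_{ijk}|^2+|Y_{ijk}|^2=\tfrac12N_{ijk}.
\end{equation}

Put $w_{jk}=|s_j-s_k|/(|s_j|+|s_k|)$, with $w_{jk}=1$ if $s_j=s_k=0$. Then $0\le w_{jk}\le1$ and $w_{j,-j}=1$. The only nonzero entries of $H$ are the $H(z_j,z_{-j})$. So the reflection $\beta'\mapsto\beta''$ in \eqref{eq:L} fixes the entries with $k\ne-j$ and acts unitarily on the remaining ones. For each $i$ it follows that
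\begin{gather*}
|(L_\alpha T_i)_{jk}|\le\theta w_{jk}|T_{ijk}|\quad(k\ne-j),\\
\sum_j|(L_\alpha T_i)_{j,-j}|^2\le\theta^2\sum_j|T_{i,j,-j}|^2 .
\end{gather*}
Apply $xy\le\frac1{\sqrt3}(\frac34x^2+y^2)$ in \eqref{eq:Cross1} with $y=|Y_{ijk}|$, taking $x=|T_{ijk}|$ if $k\ne-j$ and $x=\theta^{-1}|(L_\alpha T_i)_{jk}|$ if $k=-j$. With \eqref{eq:Parallelogram} this gives
\begin{align*}
|\mathcal X|&\le\frac\theta{2\sqrt3}\sum_{i,j,k}|s_i|w_{jk}N_{ijk}\\
&=\frac\theta{6\sqrt3}\sum_{i,j,k}\bigl(|s_i|w_{jk}+|s_j|w_{ki}+|s_k|w_{ij}\bigr)N_{ijk}.
\end{align*}
Thus \eqref{eq:Cross} follows if the bracket is at most $2\lambda$. After relabeling we may assume that $s_is_j\ge0$ and $x=|s_i|\ge y=|s_j|$. If $x=0$, the bracket is at most $\lambda$. Otherwise it is at most
\[
x+y+\lambda\frac{x-y}{x+y}\le2\lambda,
\]
because $(x+y)^2\le\lambda(x+3y)$ for $0\le x,y\le\lambda$.

Next, $f$ is decreasing on $(-\infty,\frac14]$, and $f(u)\ge\frac{35}{36}-\frac23u$ for $u\ge0$. Hence $C\ge f(\theta h)\Id$. Using $\theta\le\frac2{3(1+2h^2)}$, we find
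\[
f(\theta h)-\frac76\theta\lambda\ \ge\ \frac{35}{36}-\theta\,\frac{7+11h}6\ \ge\ \frac{70h^2-44h+7}{36(1+2h^2)}>0,
\]
since $44^2<4\cdot70\cdot7$. The quadratic form in the lemma is therefore at least $(\frac76-\frac2{\sqrt3})\theta|T|^2\ge\theta|T|^2/100$. Finally $\|H\|^2\le2|\alpha|^2+n<2n$, so $\theta>1/(3n)$.
\end{proof}

In dimension five we have a more precise estimate, which uses both $d\omega=0$ and $d^*\omega=0$.

\begin{lemma}\label{lem:Five}
Let $\omega$ be a closed and coclosed two-form on an oriented Riemannian five-manifold. Put $X=\frac12*(\omega\wedge\omega)$ and, where $\omega\ne0$, $Z=2X/|\omega|^2$. Then, where $\omega\neq0$,
\[
|\nabla\omega|^2+\nabla_iX_j\nabla_jZ_i\ge0 .
\]
\end{lemma}

\begin{proof}
After multiplying $\omega$ by a constant, we may assume that at the given point $\omega=a\,e^1\wedge e^2+b\,e^3\wedge e^4$ in an oriented orthonormal frame, with $a,b\ge0$ and $a^2+b^2=1$. Put $T=\nabla\omega$ and $P_{ij}=\nabla_iX_j$. Then $X=ab\,e^5$, and $\nabla_iX=*(\omega\wedge T_i)$ gives
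\[
(P_{i1},\dots,P_{i5})=(bT_{i25},\ -bT_{i15},\ aT_{i45},\ -aT_{i35},\ bT_{i12}+aT_{i34}).
\]
Let $\nu_j=\langle\omega,T_j\rangle=aT_{j12}+bT_{j34}$. Since $\nabla_jZ_i=2P_{ji}-4X_i\nu_j$, we have $\nabla_iX_j\nabla_jZ_i=\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{gather*}
\Sigma_1=2\sum_{i,j\le4}P_{ij}P_{ji},\qquad
\Sigma_2=4\sum_{j\le4}P_{5j}\bigl(b^3T_{j12}+a^3T_{j34}\bigr),\\
\Sigma_3=2P_{55}^2-4ab\,P_{55}\nu_5 .
\end{gather*}
We absorb these into disjoint parts of $|\nabla\omega|^2=\sum_i\sum_{j<k}T_{ijk}^2$.

\emph{The sum $\Sigma_1$.} The terms with $i=j$ are nonnegative. The terms with one index in $\{1,2\}$ and one in $\{3,4\}$ add up to
\[
4ab\,(T_{145}T_{325}-T_{135}T_{425}-T_{245}T_{315}+T_{235}T_{415}).
\]
As $4ab\le2$, they are absorbed by the squares of these eight components. By $d^*\omega=0$, the number $t=T_{115}+T_{225}$ equals $-(T_{335}+T_{445})$. The remaining terms are
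\[
-4b^2T_{115}T_{225}-4a^2T_{335}T_{445}\ge-t^2\ge-\sum_{i\le4}T_{ii5}^2 .
\]

\emph{The sum $\Sigma_2$.} Consider $j=1$, and put $u=T_{134}$, $v=T_{112}$, $w=T_{525}$. The corresponding term is $4w(b^4v+a^3bu)$. The equations for $\omega$ give $T_{341}+T_{413}=-u$ and $T_{332}+T_{442}=w-v$. So the squares of the seven components
\[
T_{134},\ T_{341},\ T_{413},\ T_{112},\ T_{332},\ T_{442},\ T_{552}
\]
add up to at least $\frac32(u^2+v^2+w^2)-vw$. Together with the term $j=1$, we get at least
\[
\tfrac32(u^2+v^2+w^2)+w\bigl((4b^4-1)v+4a^3b\,u\bigr).
\]
This is nonnegative provided that $(4b^4-1)^2+16a^6b^2\le9$, and indeed
\[
9-(4b^4-1)^2=8a^2(1+b^2)(1+2b^4)\ge8a^2\ge16a^6b^2 .
\]
The terms $j=2,3,4$ are obtained by rotating and interchanging the two planes. For $j=1,2,3,4$ we use the components with index sets $\{1,3,4\}$, $\{2,3,4\}$, $\{1,2,3\}$, $\{1,2,4\}$ and the components of the form $T_{ii2}$, $T_{ii1}$, $T_{ii4}$, $T_{ii3}$, respectively. No component occurs twice, and none was used for $\Sigma_1$.

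\emph{The term $\Sigma_3$.} We have $\Sigma_3\ge-2a^2b^2\nu_5^2\ge-(T_{512}^2+T_{534}^2)$, and these two components are still unused.
\end{proof}

\section{The Weighted Weitzenb\"ock Estimate}

For an algebraic curvature tensor $R$ on $V$, define $K_{\min}$ and $\Theta$ as in the introduction.

\begin{theorem}[Weighted estimate]\label{thm:Weighted}
If $|\alpha|^2=\ell$, there is a number $W=W(\alpha)>0$ such that every algebraic curvature tensor $R$ satisfies
\[
Q(R;\alpha,C(\alpha))\ \ge\ \Bigl(2\bigl(n-\tfrac43\bigr)K_{\min}-\frac{4(\ell-1)}{3\ell}\,\Theta\Bigr)W .
\]
\end{theorem}

For $C=\Id$, the argument of \cite[Theorem 4.1]{Ge26} gives the same inequality with $n-2$ in place of $n-\frac43$, and with $W=\ell$. We shall only need, and only assert, the theorem for $K_{\min}\ge0$; this is assumed throughout the section.

\begin{proof}
Write $R=K_{\min}I+E$, and let $k_a$, $r_{ab}$, $A_{ab}$, $A_{0a}$ refer to $E$. Then $E$ has nonnegative sectional curvature and $\sum k_a\le\Theta$. By \eqref{eq:Eigen},
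\[
c_a\lambda_b^2+c_b\lambda_a^2\ge\tfrac32\lambda_a\lambda_b\ge\tfrac13(c_a+c_b)\lambda_a\lambda_b .
\]
So after inserting \eqref{eq:NW} into \eqref{eq:Blocks} we may discard all $A_{ab}$ and $A_{0a}$. With $v_a=\lambda_a\sqrt{k_a}$ and $C=C(\alpha)$, we obtain
\begin{equation}\label{eq:QE}
Q(E;\alpha,C)\ge-\frac43\sum_{a<b}(c_a+c_b)v_av_b .
\end{equation}
Put $c_a=1+\eps_a$. For real numbers $x_1,\dots,x_\ell$ one has
\[
-\sum_ax_a^2\le\sum_{a\ne b}x_ax_b\le\frac{\ell-1}\ell\Bigl(\sum_ax_a\Bigr)^2 .
\]
These bounds and the Cauchy--Schwarz inequality give
\begin{align*}
\sum_{a<b}(c_a+c_b)v_av_b
&=\sum_{a\ne b}\Bigl(1+\frac{\eps_a}2\Bigr)\Bigl(1+\frac{\eps_b}2\Bigr)v_av_b-\frac14\sum_{a\ne b}\eps_a\eps_bv_av_b\\
&\le\frac{\ell-1}\ell\,\Theta\,W,
\end{align*}
where
\begin{align*}
W&=\sum_a\Bigl(1+\frac{\eps_a}2\Bigr)^2\lambda_a^2+\frac\ell{4(\ell-1)}\sum_a\eps_a^2\lambda_a^2\\
&=\ell+\sum_a\eps_a\lambda_a^2+\frac{2\ell-1}{4(\ell-1)}\sum_a\eps_a^2\lambda_a^2 .
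\end{align*}
The first expression shows that $W>0$.

It remains to prove that $\frac12Q(I;\alpha,C)\ge dW$, where $d=n-\frac43=2\ell-\frac13$. By \eqref{eq:Blocks},
\[
\tfrac12Q(I;\alpha,C)=2\sum_a(1+\eps_a)(\ell-\lambda_a^2)+\ell(1+\theta).
\]
Since $d\le4\ell-4$, we have $d\,\frac{2\ell-1}{4(\ell-1)}\le\frac{d+2}2$. Therefore
\begin{equation}\label{eq:Difference}
\begin{aligned}
\tfrac12Q(I;\alpha,C)-dW\ge{}&\ell\bigl(\theta-\tfrac23\bigr)-\tfrac53\sum_a\eps_a\\
&-(d+2)\sum_a\Bigl(\eps_a(\lambda_a^2-1)+\tfrac12\eps_a^2\lambda_a^2\Bigr).
\end{aligned}
\end{equation}
Let $\chi_a=1$ if $\lambda_a>1$ and $\chi_a=0$ otherwise. Then $\eps_a=-\theta t_ah_a$, where $t_a=1-\chi_a\theta h_a\in[\frac34,1]$. The normalization $\sum\lambda_a^2=\ell$ says that $2\sum h_a=-\sum h_a^2$. Together with \eqref{eq:theta}, it gives
\[
\theta-\tfrac23=-2\theta\sum_ah_a^2,\qquad
\sum_a\eps_a=\theta\sum_a\bigl(\tfrac12+\chi_a\theta\bigr)h_a^2 .
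\]
As $2\ell=d+2-\frac53$, the right side of \eqref{eq:Difference} equals $\theta\sum_aF_ah_a^2$, with
\[
F_a=(d+2)\Bigl(t_a(1+\lambda_a)-1-\tfrac12\theta t_a^2\lambda_a^2\Bigr)+\tfrac56-\tfrac53\chi_a\theta .
\]
Now $\theta\lambda_a=\theta+\theta h_a<1$ by \eqref{eq:theta}, so the large bracket is at least $t_a(1+\frac12\lambda_a)-1$. If $\lambda_a\le1$, then $t_a=1$ and $F_a\ge\frac56$. If $\lambda_a>1$, the bracket is at least $\frac34\cdot\frac32-1=\frac18$. Since $d+2\ge\frac{17}3$ and $\theta\le\frac23$, we then have $F_a\ge\frac{17}{24}+\frac56-\frac{10}9>0$.
\end{proof}

\section{Bochner Vanishing in Odd Dimensions}

We begin with the integral identity behind Sections 3 and 4.

\begin{lemma}\label{lem:Bochner}
Let $\omega$ be a smooth closed two-form on a closed manifold $M$, and let $\mu$ be a smooth function with $d^*(\mu\omega)=0$. For every Lipschitz symmetric tensor $C$,
\begin{multline*}
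\int_M\mu\Bigl(C_{jk}\langle\nabla_j\omega,\nabla_k\omega\rangle-\omega_{li}\nabla_lC_{jk}\nabla_j\omega_{ki}+Q(\Rm;\omega,C)\Bigr)\\
+\frac12\int_M\nabla_j(\mu C_{jk})\nabla_k|\omega|^2=0 .
\end{multline*}
\end{lemma}

\begin{proof}
From $d\omega=0$ we get $\langle\omega,\nabla_j\nabla_k\omega\rangle=\omega_{li}\nabla_j\nabla_l\omega_{ki}$. The Ricci identity and the first Bianchi identity give
\begin{gather*}
(\nabla_j\nabla_l-\nabla_l\nabla_j)\omega_{ki}=\Rm_{jlkm}\omega_{mi}+\Rm_{jlim}\omega_{km},\\
\Rm_{jlim}\omega_{li}=-\tfrac12\Rm_{jmli}\omega_{li}.
\end{gather*}
Consequently
\[
\tfrac12C_{jk}\nabla_j\nabla_k|\omega|^2=C_{jk}\langle\nabla_j\omega,\nabla_k\omega\rangle+C_{jk}\omega_{li}\nabla_l\nabla_j\omega_{ki}+Q(\Rm;\omega,C).
\]
Multiply by $\mu$ and integrate both second-order terms by parts, using $\nabla_l(\mu\omega_{li})=0$.
\end{proof}

We also use the nonlinear Hodge theorem in the following form: \emph{on a closed oriented Riemannian manifold, for each $p\ge2$, every de Rham class contains a smooth form $\omega$ with}
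\begin{equation}\label{eq:Hodge}
d^*\bigl((1+|\omega|^2)^{(p-2)/2}\omega\bigr)=0 .
\end{equation}
This form minimizes the convex functional $\int(1+|\omega|^2)^{p/2}$ in its class. It is H\"older continuous by \cite{Uhl77}, see also \cite{Ham92}, and then smooth by elliptic regularity, since the equation is nondegenerate.

\begin{proof}[Proof of Theorem~\ref{thm:General}]
Either hypothesis forces $K_{\min}>0$, so $M$ is orientable by Synge's theorem. Suppose that $\omega_0$ is a nonzero harmonic two-form.

\emph{Case (1).} The exponent $p$ will be chosen in terms of $n$ only. For $t>0$, let $\omega$ solve \eqref{eq:Hodge} in the class $t[\omega_0]$, and put
\[
\rho=\Bigl(\frac{1+|\omega|^2}\ell\Bigr)^{1/2},\qquad
\alpha=\frac\omega\rho,\qquad T=\frac{\nabla\omega}\rho,\qquad \zeta=\nabla\log\rho .
\]
Then $T$ satisfies \eqref{eq:Closed}, and
\[
|\alpha|^2=\ell-\rho^{-2},\qquad \nabla_l\alpha=T_l-\zeta_l\alpha,\qquad \tfrac12\nabla|\omega|^2=\ell\rho^2\zeta .
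\]
Apply Lemma~\ref{lem:Bochner} with $\mu=\rho^{p-2}$ and $C=C(\alpha)$. It becomes
\begin{equation}\label{eq:Integrated}
\int_M\rho^p\bigl(G+Q(\Rm;\alpha,C)\bigr)=0,
\end{equation}
where
\[
G=C_{jk}\langle T_j,T_k\rangle-\alpha_{li}\nabla_lC_{jk}T_{jki}
+\ell(p-2)C_{jk}\zeta_j\zeta_k+\ell\,\zeta_k\nabla_jC_{jk}.
\]
By Lemma~\ref{lem:Chain}, $\nabla_lC=L_\alpha T_l-\zeta_lL_\alpha\alpha$ almost everywhere. Both $\alpha$ and $L_\alpha$ are bounded in terms of $n$, and $C\ge\frac34\Id$. Hence Lemma~\ref{lem:Gradient} gives a constant $B=B(n)$ with
\[
G\ge\frac{|T|^2}{300n}+\frac34\ell(p-2)|\zeta|^2-B|\zeta|\bigl(|T|+|\zeta|\bigr).
\]
Fix $p=p(n)$ so large that the right side is nonnegative.

The function $\alpha\mapsto Q(\Rm;\alpha,C(\alpha))$ is continuous on the compact ball bundle $\{|\alpha|^2\le\ell\}\subset\Lambda^2T^*M$. By Theorem~\ref{thm:Weighted} and hypothesis (1), it is positive on the boundary of this bundle. Since $|\alpha|^2=\ell-\rho^{-2}$, there are positive constants $\eta$, $\rho_0$, $D$, independent of $t$, such that $Q\ge\eta$ where $\rho\ge\rho_0$ and $Q\ge-D$ everywhere. Now \eqref{eq:Integrated} yields
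\[
\eta\int_M\rho^p\le(\eta+D)\rho_0^p\operatorname{Vol}(M).
\]
Thus $\|\omega\|_{L^2}$ is bounded independently of $t$. But the harmonic form minimizes the $L^2$ norm in its class, so $\|\omega\|_{L^2}\ge t\|\omega_0\|_{L^2}$. This is a contradiction for large $t$.

\emph{Case (2).} Take $\omega=\omega_0$ and $X=\frac12*(\omega\wedge\omega)$. Since $\omega\wedge\omega$ is closed, $\operatorname{div}X=0$. For the smooth field $Z^\eps=2X/(|\omega|^2+\eps)$, Yano's formula reads
\[
\int_M\bigl(\nabla_iX_j\nabla_jZ^\eps_i+\Ric(X,Z^\eps)\bigr)
=\int_M\operatorname{div}X\operatorname{div}Z^\eps=0 .
\]
The integrand on the left vanishes at the zeros of $\omega$. It is bounded by a multiple of $|\nabla\omega|^2+|\omega|^2$, uniformly in $\eps>0$. Letting $\eps\to0$ and applying Lemma~\ref{lem:Five}, we obtain
\begin{equation}\label{eq:FiveIntegral}
\int_M|\nabla\omega|^2\ \ge\ \int_{\{\omega\ne0\}}\frac{2\,\Ric(X,X)}{|\omega|^2}.
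\end{equation}

Where $\omega\ne0$, write it as in \eqref{eq:Normal} and put $s=2\lambda_1\lambda_2/|\omega|^2\in[0,1]$. Since $|X|=\lambda_1\lambda_2$ and $\Ric\ge4K_{\min}g$, the last integrand is at least $2s^2K_{\min}|\omega|^2$. Apply \eqref{eq:NW} and \eqref{eq:Blocks} with $C=\Id$ to $E=\Rm-K_{\min}I$. This gives
\[
\langle q_2(\Rm)\omega,\omega\rangle\ge6K_{\min}|\omega|^2-\tfrac83\lambda_1\lambda_2\sqrt{k_1k_2}
\ge\bigl(6K_{\min}-\tfrac23s\Theta\bigr)|\omega|^2 .
\]
The ordinary Bochner formula and \eqref{eq:FiveIntegral} now imply
\[
0\ge\int_{\{\omega\ne0\}}\Bigl(2(1-s)(3-s)K_{\min}+\tfrac23s\,(12K_{\min}-\Theta)\Bigr)|\omega|^2 .
\]
The integrand is positive for every $s\in[0,1]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The condition $K_{\min}>\gamma_nS_0$ is equivalent to $\tau<24K_{\min}$ if $n=5$, and to
\[
\tau<\frac{(n-1)(3n-4)}{n-3}K_{\min}
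\]
if $n\ge7$. By \eqref{eq:Theta} and Theorem~\ref{thm:General}, $b_2(M)=0$. As $M$ is orientable, $b_{n-2}(M)=0$ by Poincar\'e duality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Spheres}]
The manifold has positive curvature and odd dimension. So it is orientable, and $b_1=0$ by Myers' theorem. Theorem~\ref{thm:Main} gives $b_2=0$, and duality completes the case $n=5$.

For $n=7$ we also need $b_3=0$. Zhang \cite[Theorem 1.1]{Zha26} proved that the Weitzenb\"ock term on three-forms satisfies $q_3(E)\ge-\frac{5168}{11253}\sca(E)\Id$ for every algebraic curvature tensor $E$ on $\mathbb R^7$ with nonnegative sectional curvature. Our hypothesis says that $\tau<\frac{51}2K_{\min}$. Since $q_3(I)=12\,\Id$ and $\frac{51}2\cdot\frac{5168}{11253}<12$, the operator $q_3(\Rm)$ is positive. Hence $b_3=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Berger}]
The first hypothesis says that $K_{\max}-K_{\min}<\frac{3n-4}{n-3}K_{\min}$, and the second that $K_{\max}-K_{\min}<6K_{\min}$. By \eqref{eq:Theta}, they imply hypotheses (1) and (2) of Theorem~\ref{thm:General}, respectively. For $n=5$, the other Betti numbers are determined as in the preceding proof.
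\end{proof}

\begin{remark}
Inequality \eqref{eq:FiveIntegral} holds on every closed oriented five-manifold, and its constant is optimal. Indeed, let $M$ be a circle bundle over a closed K\"ahler surface, with a connection whose curvature is anti-self-dual and nonzero; an example is $\mathbb S^2\times\mathbb S^3\to\mathbb S^2\times\mathbb S^2$. For the connection metric, the pullback $\omega$ of the K\"ahler form is harmonic with $|\omega|^2=2$, and $X$ is the vertical unit Killing field. The only nonzero components of $\nabla\omega$ are $(\nabla_i\omega)(X,\cdot)=-\omega(\nabla_iX,\cdot)$. Hence $|\nabla\omega|^2=|\nabla X|^2=\Ric(X,X)$. This example does not show that the pinching constant $5/11$ is optimal.
\end{remark}

\end{document}
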